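\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\newcommand{\pres}{\triangleright}
\newcommand{\N}{\mathbb N}

\title{A short proof of the duality for multiple-output operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek determined the closed classes on both sides of a Galois connection between partial multi-valued functions $B^n\to B^m$ and weights in partially ordered monoids. We give a shorter proof, for an arbitrary base set~$B$. We read both functions and weights as binary relations on free monoids, which turns preservation into inclusion. The two characterizations then follow from parallel two-step equivalences, with the minors of a weight in the role of the finite parts of a function.
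\end{abstract}

\section{Introduction}

A \emph{clone} on a finite set can be specified by operations that generate it, or by relations that it preserves. The correspondence between these descriptions is due to Geiger~\cite{geiger} and to Bodnarchuk, Kaluzhnin, Kotov, and Romov~\cite{bkkr}.

Relations no longer suffice for operations with several outputs, such as the reversible gates classified by Aaronson, Grier, and Schaeffer~\cite{ags}. Je\v r\'abek~\cite{jer} replaced them with \emph{weights} valued in partially ordered monoids. His main result \cite[Theorems 4.12 and 4.13]{jer} identifies the closed classes of the resulting Galois connection as the \emph{pmf clones} and the \emph{weight coclones}. Boykett~\cite{boykett} later applied its version for permutations to the study of permutation clones.

The only earlier proof we know of is the original one. Its longest part is a separation argument for coclones. To show that a weight $v$ in the Galois closure of a coclone $D$ lies in~$D$, one lists the inequalities that fail for~$v$, turns each into a finite function, chooses a weight in~$D$ that this function violates, and rearranges the variables of that weight. One then recovers $v$ from the product of all these witnesses. The opposite implication uses ordered varieties and a separate matrix computation.

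In this note, we prove both theorems in full generality by writing preservation as an inclusion $f^{(k)}\subseteq\ker w$ of relations on a free monoid. One lemma about rows of matrices then serves both directions of both theorems. The separation argument is no longer needed: from a coclone~$D$ we read off a set of finite functions whose invariants are the weights with all minors in~$D$, that is, the members of~$D$. We use neither ordered varieties nor the axiom of choice for these theorems.

The ingredients have clear precedents. The canonical weights in the proof of Theorem~\ref{thm:clone} are Je\v r\'abek's, and for that theorem we only streamline his argument; the main change is in Theorem~\ref{thm:coclone}. He also passes from pairs of matrices to finite functions, and he observes that the preorders associated with a coclone form a principal filter \cite[Remark~4.11]{jer}, although his proof does not use this. Intersecting kernels on a free algebra goes back to Birkhoff~\cite{birkhoff}, and to Bloom~\cite{bloom} in the ordered case. Weights are treated as homomorphisms on words by Boykett, Kari, and Salo~\cite{bks}. Everything we need is proved below.

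Section~\ref{sec:example} illustrates the idea on an example, and Section~\ref{sec:prelim} sets up kernels and words. Section~\ref{sec:main} contains the definitions and proofs, and Section~\ref{sec:concl} some closing remarks.

\section{An initial example}\label{sec:example}

Let $B=\{0,1\}$ and $w(x,y)=|x-y|$. Adding up $w$ over the columns of a two-row matrix gives the Hamming distance between its rows. Consider the part of conjunction that sends the rows of $a$ to the corresponding rows of~$b$, where
\[
a=\begin{pmatrix}0&0\\0&1\\1&1\end{pmatrix},\qquad
b=\begin{pmatrix}0\\0\\1\end{pmatrix}.
\]
There are two ways to check that it does not increase distances. We may keep the weight and vary the matrices, selecting any two rows $i,j$ from $a$ and from~$b$. Or we may keep the matrices and vary the weight, comparing $a$ with~$b$ under each of the ternary weights $(x^0,x^1,x^2)\mapsto w(x^i,x^j)$, which we call minors of~$w$. The first reading will describe clones, and the second coclones.

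\section{Preliminaries}\label{sec:prelim}

\subsection{Order kernels}

A \emph{pomonoid} is a monoid with a partial order for which multiplication is monotone in both arguments. Pomonoid homomorphisms are monotone monoid homomorphisms. Submonoids inherit the order, and products are ordered coordinatewise.

For binary relations $R,S$ on a monoid~$W$, put
\begin{align*}
S\circ R&=\{(a,c):(a,b)\in R\text{ and }(b,c)\in S\text{ for some }b\},\\
R\cdot S&=\{(aa',bb'):(a,b)\in R\text{ and }(a',b')\in S\}.
\end{align*}
We call $R$ an \emph{invariant preorder} if it is reflexive, $R\circ R\subseteq R$, and $R\cdot R\subseteq R$. If $h$ is a monoid homomorphism from $W$ to a pomonoid, its \emph{(order) kernel}
\[\ker h=\{(a,b)\in W^2:h(a)\le h(b)\}\]
is an invariant preorder. We will use the usual homomorphism theorem in the following form.

\begin{Lem}\label{lem:hom}
Let $W$ be a monoid.
\begin{enumerate}
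\item[(i)] Each invariant preorder $R$ on~$W$ is the kernel of a homomorphism $q_R$ from $W$ to a pomonoid.
\item[(ii)] If $h\colon W\to M$ and $h'\colon W\to M'$ are homomorphisms to pomonoids with $\ker h\subseteq\ker h'$, then $h'=\varphi\circ h$ for a pomonoid homomorphism $\varphi\colon h[W]\to M'$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Let $q_R$ be the quotient map of the congruence $R\cap R^{-1}$, and order the classes by~$R$.

(ii): Put $\varphi(h(a))=h'(a)$. As $h(a)\le h(b)$ implies $h'(a)\le h'(b)$, this map is well defined (by antisymmetry) and monotone. It respects products and the unit because $h$ and~$h'$ do.
\end{proof}

\subsection{Matrices as words}

From now on, $B$ is any set, possibly empty or infinite. All arities range over $\N=\{0,1,\dots\}$, and we identify $k$ with $\{0,\dots,k-1\}$.

Let $W_k$ be the free monoid over the alphabet~$B^k$. Writing letters as columns, we regard a word $a\in W_k$ of length~$n$ as a $k\times n$ matrix with rows $a^0,\dots,a^{k-1}\in B^n$. A matrix retains both its dimensions even when one of them is~$0$; for instance, $W_0$ has one word of each length.

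\section{Clones and coclones}\label{sec:main}

The next two definitions come from~\cite{jer}.

\begin{Def}
A \emph{partial multi-valued function (pmf)} of shape $(n,m)$ is a relation $f\subseteq B^n\times B^m$. The shape is part of the data, and we write $g\subseteq f$ ($g$ is a \emph{subfunction} of~$f$) only for pmf of the same shape.

A $k$-ary \emph{weight} is a map $w\colon B^k\to M$ to a pomonoid. We identify it with its unique extension to a homomorphism $W_k\to M$, so that $w(a)$ is the product of the weights of the columns of~$a$, from left to right. A pmf $f$ of shape $(n,m)$ \emph{preserves}~$w$, in symbols $f\pres w$, if
\[\forall j<k\ (a^j,b^j)\in f\implies w(a)\le w(b)\]
for all $a,b\in W_k$ of lengths $n$ and~$m$, respectively.

For a set $C$ of pmf, $\Inv(C)$ is the class of weights preserved by all members of~$C$. For a class $D$ of weights, $\Pol(D)$ is the set of pmf that preserve all members of~$D$. The sets $\Pol(D)$ and the classes $\Inv(C)$ are called \emph{Galois-closed}. As in any Galois connection, they are the fixed points of $\Pol\circ\Inv$ and $\Inv\circ\Pol$.
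\end{Def}

\begin{Def}
A \emph{pmf clone} is a set $C$ of pmf with the following properties.
\begin{enumerate}
\item[(I)] A pmf is in~$C$ iff all its finite subfunctions are.
\item[(II)] The identity $\id_n$ on~$B^n$ is in~$C$ for every~$n$.
\item[(III)] If $f,g\in C$ have shapes $(n,m)$ and $(m,r)$, their relational composite $g\circ f$ is in~$C$.
\item[(IV)] If $f,g\in C$, then $f\times g=\{(xx',yy'):(x,y)\in f,\ (x',y')\in g\}$ is in~$C$. Here, tuples are concatenated and shapes are added.
\end{enumerate}
A \emph{weight coclone} is a class of weights closed under the following operations.
\begin{enumerate}
\item[(A)] Passing from $w\colon B^k\to M$ to an $l$-ary \emph{minor}
$w_\rho(x^0,\dots,x^{l-1})=w(x^{\rho(0)},\dots,x^{\rho(k-1)})$, where $\rho\colon k\to l$ is any map.
\item[(B)] Passing from $w\colon B^k\to M$ to $\varphi\circ w$, where $\varphi\colon M\to M'$ is any pomonoid homomorphism.
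\item[(C)] Combining a set-indexed, possibly empty family $w_\alpha\colon B^k\to M_\alpha$ into its \emph{product} $B^k\to\prod_\alpha M_\alpha$, $x\mapsto(w_\alpha(x))_\alpha$.
\item[(D)] Shrinking the codomain of a weight to a submonoid that contains its values.
\end{enumerate}
\end{Def}

\begin{Rem}
Condition (I) implies closure under subfunctions. It is therefore equivalent to asking that each $f\notin C$ have a finite subfunction $g$ such that $\{f':g\subseteq f'\}$ is disjoint from~$C$. Sets of this form, with $g$ finite, are the basic open sets in the power of the Sierpi\'nski space indexed by $B^n\times B^m$. Thus (I) is the topological closure condition used in~\cite{jer}.
\end{Rem}

A pair $e=(a,b)\in W_k^2$ of words of lengths $n,m$ is a table of the finite pmf
\[[e]=\{(a^j,b^j):j<k\}\]
of shape $(n,m)$, and every finite pmf has such a table. For any pmf~$f$, let
\[f^{(k)}=\{e\in W_k^2:[e]\subseteq f\};\]
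this is $f$ applied to matrices row by row. For a $k$-ary weight~$w$, the definition of preservation now reads
\begin{equation}\label{eq:pres}
f\pres w\iff f^{(k)}\subseteq\ker w.
\end{equation}

\begin{Lem}\label{lem:rows}
Let $k,l\in\N$.
\begin{enumerate}
\item[(i)] The relation $\id_n^{(k)}$ is equality on words of length~$n$. Moreover,
\[(g\circ f)^{(k)}=g^{(k)}\circ f^{(k)},\qquad(f\times g)^{(k)}=f^{(k)}\cdot g^{(k)}\]
whenever the left-hand sides are defined.
\item[(ii)] If $e\in W_l^2$ and $w$ is a $k$-ary weight, then $[e]\pres w$ iff $e\in\ker v$ for all $l$-ary minors $v$ of~$w$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): These are the definitions of $\id_n$, $\circ$, and~$\times$, applied to each row. In the case of~$\circ$, the $k$ intermediate tuples are the rows of an intermediate matrix.

(ii): Let $e=(a,b)$. For $\rho\colon k\to l$, write $a^\rho$ for the matrix with rows $a^{\rho(0)},\dots,a^{\rho(k-1)}$. The elements of $[e]^{(k)}$ are precisely the pairs $(a^\rho,b^\rho)$. Since $w(a^\rho)=w_\rho(a)$ and $w(b^\rho)=w_\rho(b)$, such a pair is in $\ker w$ iff $e\in\ker w_\rho$.
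\end{proof}

We can now prove the two halves of Je\v r\'abek's result.

\begin{Thm}\label{thm:clone}
A set of pmf is Galois-closed if and only if it is a pmf clone.
\end{Thm}
\begin{proof}
By~\eqref{eq:pres}, a pmf preserves a weight iff its finite subfunctions do, so $\Pol(D)$ satisfies~(I). Since kernels are invariant preorders, \eqref{eq:pres} and Lemma~\ref{lem:rows}(i) give (II)--(IV).

Conversely, let $C$ be a pmf clone, and put $R_k=\bigcup_{f\in C}f^{(k)}$. By (II)--(IV) and Lemma~\ref{lem:rows}(i), $R_k$ is an invariant preorder on~$W_k$, hence it is the kernel of a weight $w_k$ by Lemma~\ref{lem:hom}(i). As $C$ is closed under subfunctions, every $e\in W_k^2$ satisfies
\begin{equation}\label{eq:clone}
[e]\in C\iff e\in R_k.
\end{equation}
Let $D=\{w_k:k\in\N\}$. Then
\[
f\in\Pol(D)\iff\text{all finite subfunctions of $f$ are in $C$}\iff f\in C,
\]
where the first step uses \eqref{eq:pres} and~\eqref{eq:clone}, and the second is~(I).
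\end{proof}

\begin{Thm}\label{thm:coclone}
A class of weights is Galois-closed if and only if it is a weight coclone.
\end{Thm}
\begin{proof}
Operation (B) can only enlarge a kernel, (C) intersects kernels (the empty intersection being~$W_k^2$), and (D) leaves the kernel unchanged. By~\eqref{eq:pres}, $\Inv(C)$ is closed under all three. For~(A), let $f\pres w$, and let $v$ be an $l$-ary minor of~$w$. Any $e\in f^{(l)}$ satisfies $[e]\pres w$, so $e\in\ker v$ by Lemma~\ref{lem:rows}(ii). Thus $f\pres v$.

Conversely, let $D$ be a weight coclone. Let $K_k\subseteq\mathcal P(W_k^2)$ be the set of kernels of its $k$-ary members, and put $R_k=\bigcap K_k$. By Lemma~\ref{lem:hom}(ii), (D), and~(B), any $k$-ary weight whose kernel includes a member of~$K_k$ lies in~$D$. In particular, $D$ contains the weights $q_R$ for $R\in K_k$, and by~(C) it contains their product, whose kernel is~$R_k$. Hence $R_k\in K_k$, and every $k$-ary weight $v$ satisfies
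\begin{equation}\label{eq:coclone}
v\in D\iff R_k\subseteq\ker v.
\end{equation}
Let $C=\{[e]:k\in\N,\ e\in R_k\}$. Then
\[
w\in\Inv(C)\iff\text{all minors of $w$ are in $D$}\iff w\in D,
\]
where the first step uses Lemma~\ref{lem:rows}(ii) and~\eqref{eq:coclone}, and the second uses (A) and the fact that $w$ is a minor of itself.
\end{proof}

This completes the proof of the duality. The original argument also yields formulas for the two closure operators \cite[Corollary~4.15]{jer}, and we check that these are not lost. Write $\cl_\cup$ and $\cl_\subseteq$ for closure under directed unions and under subfunctions; $\cl_{\id}$, $\cl_\circ$, $\cl_\times$ for closure under (II), (III), (IV); and $\cl_{\mathrm{var}}$, $\cl_M$, $\cl_P$, $\cl_S$ for closure under (A), (B), (C), (D).

\begin{Cor}
For any set $C$ of pmf and any class $D$ of weights,
\[
\Pol(\Inv(C))=\cl_\cup\cl_\subseteq\cl_\circ\cl_\times\cl_{\id}C,\qquad
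\Inv(\Pol(D))=\cl_M\cl_S\cl_P\cl_{\mathrm{var}}D.
\]
\end{Cor}
\begin{proof}
The two theorems give the inclusions from right to left.

The set $\cl_\circ\cl_\times\cl_{\id}C$ is closed under~$\times$: pad two composites with identities to the same length, and use $(g\circ f)\times(g'\circ f')=(g\times g')\circ(f\times f')$. Its closure $C'$ under subfunctions therefore satisfies (II)--(IV). The proof of Theorem~\ref{thm:clone}, without its last step, shows that the pmf with all finite subfunctions in~$C'$ form a Galois-closed set. This set lies between $C$ and $\cl_\cup C'$.

Next, let $v\in\Inv(\Pol(D))$ be $k$-ary. Among the $k$-ary minors of members of~$D$, choose one for each kernel that occurs (our only use of the axiom of choice), and let $u$ be their product. If $e\in\ker u$, then $[e]\in\Pol(D)$ by Lemma~\ref{lem:rows}(ii), hence $e\in[e]^{(k)}\subseteq\ker v$. By Lemma~\ref{lem:hom}(ii), $v\in\cl_M\cl_S\{u\}$.
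\end{proof}

\section{Conclusion}\label{sec:concl}

By \eqref{eq:clone} and~\eqref{eq:coclone}, clones and coclones are encoded by the same kind of object, a sequence of invariant preorders on the free monoids~$W_k$. Conditions (II)--(IV) on one side, and (B)--(D) on the other, produce these preorders one arity at a time. The remaining conditions (I) and~(A) supply the last step of the respective proofs. We have treated the general Galois connection only; its variants for total functions and for the ancilla rule need further arguments, for which we refer to \cite[Section~5]{jer}.

\end{document}
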